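\documentclass[seceqn,secthm]{elsart}
\usepackage{amssymb}\usepackage{amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dvol}{\operatorname{dvol}}

\journal{arXiv:}

\begin{document}

\begin{frontmatter}
\title{Decay of Eigenfunctions and Accumulation of Eigenvalues on Manifolds with Asymptotically Cylindrical Ends via a Monotone Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of Kalvin's theorem on the Laplacian on a manifold with an axial analytic asymptotically cylindrical end: the non-threshold eigenfunctions decay exponentially at the rate determined by the next threshold, all eigenvalues have finite multiplicity, and eigenvalues accumulate only at thresholds and only from below. All three assertions come from one differential inequality for an explicit integral over the cross-section of the end. Manifolds without boundary and the Dirichlet and Neumann conditions are treated simultaneously. Of the analyticity we use a single consequence: the axial derivative of the metric is $o(1/x)$. An example shows that $O(1/x)$ is not enough.
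\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $(\mathcal M,\mathsf g)$ be a Riemannian manifold which outside a compact set is a semi-cylinder $\mathbb R_+\times\Omega$ over a compact base, and suppose that $\mathsf g$ tends to a product metric $dx\otimes dx+\mathfrak h$ as the axial coordinate $x$ tends to infinity. The eigenvalues of the Laplacian on $(\Omega,\mathfrak h)$ are called thresholds. The eigenvalues of the Laplacian $\Delta$ on $(\mathcal M,\mathsf g)$ may be embedded in the continuous spectrum, and if the metric converges slowly they may accumulate. For long-range metrics such questions were studied by commutator methods in~\cite{FroHislop,RT}, and for asymptotically perturbed waveguides in~\cite{Edward}.

Kalvin~\cite{K1,K2} allowed an arbitrarily slow rate of convergence, requiring instead that $\mathsf g$ be analytic in $x$ in a sector. In this setting he proved~\cite[Theorem~3.1]{K2} that the non-threshold eigenfunctions decay exponentially at the rate given by the next threshold, that the eigenvalues have finite multiplicity, and that they accumulate only at thresholds and only from below. His proof uses an Aguilar-Balslev-Combes theorem, the Fredholm theory of the scaled and conjugated operators, analytic perturbation theory, and the Phragm\'en-Lindel\"of principle. This gives some exponential decay, and a further argument improves the rate. For many-body Hamiltonians there is another route to results of this kind, due to Froese and Herbst~\cite{FH} and Perry~\cite{Perry} and extended to perturbations of the metric by Vasy~\cite{Vasy}. It starts from a Mourre estimate and proceeds by commutator estimates with regularized exponential weights.

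In this paper we prove the whole of Kalvin's theorem by differentiating two integrals over the cross-section $\{x\}\times\Omega$. One is the energy $H(x)$ of the eigenfunction, which would be constant for a product metric. The other is the flux $F(x)$ of its evanescent modes. Completing a square shows that a combination $G$ of $F$, $H$, and the squared $L^2(\Omega)$-norm satisfies
$$
G'+2\beta G\geq cW ,
$$
where $W(x)$ is the cross-sectional $H^1$-density of the eigenfunction and $\beta\neq0$ is any exponent smaller in modulus than the expected rate. The inequality holds locally uniformly in the eigenvalue, thresholds included. Away from the thresholds one more integration shows that $G\leq0$, and the full rate of decay follows at once. The uniformity gives the assertion on accumulation, and a negative $\beta$ gives finite multiplicity. We use no complex scaling, resolvents, or Mourre theory, and there is no regularization of weights or iteration on the rate. The only results we quote are the eigenfunction expansion on $\Omega$, local elliptic regularity, and Rellich's theorem.

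The ingredients have a long history. Energies like $H$ go back to Kato~\cite{Kato}; for their later use in resolvent estimates see~\cite{CV,Datchev,RodTao}. Differential inequalities for cross-sectional integrals are classical in connection with Saint-Venant's principle~\cite{Toupin} and equations in Hilbert space~\cite{AN}, and in~\cite{DNG} they give decay of eigenfunctions below the first threshold of a waveguide. Our inequalities~\eqref{positive} and~\eqref{virial} are elementary counterparts of the Mourre estimate and the virial theorem. The passage from a uniform weighted bound to the absence of accumulation is Perry's argument~\cite{Perry}, which is also used in~\cite{K2}. What we add is the functional $G$ and the determination of its sign.

The paper is organized as follows. Section~\ref{s2} describes the geometry and extracts from the analyticity the one property that we need. The theorem and an example are stated in Section~\ref{s3}. In Section~\ref{s4} we derive the differential inequality. We apply it to the decay of eigenfunctions in Section~\ref{s5}, and to multiplicity and accumulation in Section~\ref{s6}.

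\section{Asymptotically cylindrical ends}\label{s2}

Let $\Omega$ be a smooth compact manifold of dimension $n\geq1$, possibly disconnected and possibly with boundary. Put $\Pi=\mathbb R_+\times\Omega$. We consider a smooth Riemannian manifold $(\mathcal M,\mathsf g)$ of the form $\mathcal M=\mathcal M_c\cup\Pi$ with compact $\mathcal M_c$. For $T\geq1$ we denote by $\mathcal M_T$ the compact set $\mathcal M\setminus\bigl((T,\infty)\times\Omega\bigr)$. On $\Pi$ we write
$$
\mathsf g=\mathfrak g_0\,dx\otimes dx+2\mathfrak g_1\otimes dx+\mathfrak g_2 ,
$$
where $\mathfrak g_k(x)$ is a covariant tensor field of rank $k$ on $\Omega$.

\begin{defn}[\cite{K1,K2}]\label{ACE}
The end $\Pi$ is called axial analytic asymptotically cylindrical if the functions $x\mapsto\mathfrak g_k(x)$ have analytic continuations to a sector $|\arg z|<\alpha$, and $(\mathfrak g_0,\mathfrak g_1,\mathfrak g_2)(z)\to(1,0,\mathfrak h)$ in the $C^1$-norm on $\Omega$, uniformly as $z\to\infty$ in the sector. Here $\mathfrak h$ is a Riemannian metric on $\Omega$.
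\end{defn}

On $\Pi$ the gradient $\nabla=(\partial_x,\nabla_y)$, the dot product, and the pointwise norms refer to the metric $dx\otimes dx+\mathfrak h$. The volume element of $\mathfrak h$ is $dy$, and a prime stands for $\partial_x$. Define the symmetric positive endomorphism $B$ by $\mathsf g(X,Y)=BX\cdot Y$, and set $\rho=\sqrt{\det B}$ and $A=\rho B^{-1}$. Then
$$
\dvol=\rho\,dx\,dy,\qquad \mathsf g[du,dw]\dvol=A\nabla u\cdot\nabla w\,dx\,dy\quad\text{on }\Pi .
$$
Our only assumption on the metric will be
\begin{equation}\label{hyp}
\varepsilon(x):=\sup_{t\geq x}\ \max_{\{t\}\times\Omega}\bigl(|A-I|+|\rho-1|+t|A'|+t|\rho'|\bigr)\to0\quad\text{as }x\to+\infty .
\end{equation}

\begin{lem}\label{cauchy}
An axial analytic asymptotically cylindrical end satisfies~\eqref{hyp}.
\end{lem}
\begin{pf}
We may assume that $\alpha<\pi/2$. The function $B-I$ is analytic in the sector and tends to zero at infinity, uniformly on $\Omega$. Cauchy's inequality on the circle $|z-x|=x\sin(\alpha/2)$ gives $xB'(x)\to0$ uniformly on $\Omega$. Since $A$ and $\rho$ are smooth functions of $B$ near $B=I$, we obtain~\eqref{hyp}.
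\qed\end{pf}

The Laplacian $\Delta$ is the selfadjoint operator in $L^2(\mathcal M)$ associated with the form $\int_{\mathcal M}\mathsf g[du,du]\dvol$. The form domain is $H^1_0(\mathcal M)$ in the Dirichlet case, and $H^1(\mathcal M)$ in the Neumann case or if $\partial\mathcal M=\varnothing$. In the same way we define the Laplacian $\Delta_\Omega$ on $(\Omega,\mathfrak h)$, and we denote its form domain by $V$. The distinct eigenvalues $0\leq\nu_1<\nu_2<\dots$ of $\Delta_\Omega$ are the thresholds. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm in $L^2(\Omega,dy)$. The following facts are standard, see e.g.~\cite[Chapters~4 and~5]{Taylor}.
\begin{itemize}
\item[(a)] The eigenspaces of $\Delta_\Omega$ are finite dimensional and consist of functions smooth up to the boundary, and $\nu_j\to\infty$. If $v_j$ is the projection of $v\in V$ onto the $j$-th eigenspace, then $\|v\|^2=\sum\|v_j\|^2$ and $\|\nabla_yv\|^2=\sum\nu_j\|v_j\|^2$.
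\item[(b)] An eigenfunction $\Psi$ of $\Delta$ is smooth up to the boundary, and
$$
\max_{\mathcal M_T}\bigl(|\Psi|+|d\Psi|\bigr)\leq C\|\Psi\|_{L^2(\mathcal M_{T+1})},
$$
where $C$ depends only on $T$ and on an upper bound for the eigenvalue.
\item[(c)] The restriction map $H^1(\mathcal M_{T+1})\to L^2(\mathcal M_T)$ is compact.
\end{itemize}

\section{Statement of the main result}\label{s3}

For $\lambda\in\mathbb R$ we put
$$
\kappa(\lambda)=\min_{j:\,\nu_j>\lambda}\sqrt{\nu_j-\lambda}.
$$
This number is positive also when $\lambda$ is a threshold.

\begin{thm}\label{main}
Suppose that $(\mathcal M,\mathsf g)$ has an axial analytic asymptotically cylindrical end or, more generally, satisfies~\eqref{hyp}. Then the following hold.
\begin{itemize}
\item[1.] Every eigenvalue of $\Delta$ has finite multiplicity. A finite accumulation point of the eigenvalues is a threshold, and no sequence of eigenvalues approaches it from above.
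\item[2.] If $\Psi$ is an eigenfunction of $\Delta$ whose eigenvalue $\mu$ is not a threshold, then for every $\gamma\in(-\kappa(\mu),0)$ there is a constant $C$ such that
\begin{equation}\label{pointwise}
\|\Psi(x)\|_{L^2(\Omega)}\leq Ce^{\gamma x},\qquad x\geq1 .
\end{equation}
\end{itemize}
\end{thm}

For axial analytic ends this is~\cite[Theorem~3.1]{K2}. The following example, in the manner of von Neumann and Wigner~\cite{NW}, shows that in~\eqref{hyp} the terms $t|A'|$ and $t|\rho'|$ cannot be merely bounded. It is not used in the proof.

Take a smooth odd function $\sigma$ on $\mathbb R$ with $|\sigma|\leq1$ and $\sigma(x)=16/x$ for large $x$. Set
$$
p=(1+\sigma\sin x\cos^3x)^{-1},\qquad \rho=1-\sigma\sin^3x\cos x,
$$
$$
r(x)=\exp\Bigl(-\int_0^x\sigma(t)\sin^2t\cos^2t\,dt\Bigr),
$$
and give $\mathbb R\times(\mathbb R/\mathbb Z)$ the metric $(\rho/p)\,dx^2+\rho p\,dy^2$. It differs from the product metric by $O(1/|x|)$, and its axial derivative is $O(1/|x|)$. The function $\Psi=r\cos x$ satisfies $p\Psi'=-r\sin x$ and $(p\Psi')'=-\rho\Psi$, that is, $\Delta\Psi=\Psi$. Since $r$ is comparable to $x^{-2}$ at infinity, $\Psi$ is an eigenfunction which does not decay exponentially. Yet $1$ is not among the thresholds $0,4\pi^2,16\pi^2,\dots$

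\section{A monotone functional}\label{s4}

From now on we assume~\eqref{hyp}. As $\Delta$ commutes with complex conjugation, it suffices to consider real eigenfunctions. Fix $\lambda\in\mathbb R$ and put $\kappa=\kappa(\lambda)$. Let $P$ be the orthogonal projection in $L^2(\Omega)$ onto the modes with $\nu_j>\lambda$. Constants may depend on $(\mathcal M,\mathsf g)$ and $\lambda$, but not on the eigenfunction.

Let $\Delta\Psi=\mu\Psi$ with $|\mu-\lambda|\leq1$, and let $u(x)=\Psi(x,\cdot)\in V$. Introduce the functions
$$
W=\|u'\|^2+\|\nabla_yu\|^2+\|u\|^2,\qquad S=\sum_j|\nu_j-\lambda|\,\|u_j\|^2,
$$
$$
H_0=\|u'\|^2-\sum_j(\nu_j-\lambda)\|u_j\|^2,\qquad
D=\|Pu'\|^2+\sum_{\nu_j>\lambda}(\nu_j-\lambda)\|u_j\|^2
$$
of $x\geq1$. Since $\Psi\in H^1(\mathcal M)$, the function $W$ is integrable. Directly from the definitions we have
\begin{equation}\label{algebra}
H_0+2D\geq\|u'\|^2+S,\qquad
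2\kappa|\langle u',Pu\rangle|\leq\|Pu'\|^2+\kappa^2\|Pu\|^2\leq D .
\end{equation}
Let $J=A\nabla u\cdot\partial_x$ be the axial component of $A\nabla u$. We define the energy and the flux of the evanescent modes by
$$
H=2\langle J,u'\rangle-\int_\Omega\bigl(A\nabla u\cdot\nabla u-\mu\rho u^2\bigr)\,dy,\qquad F=\langle J,Pu\rangle .
$$

\begin{lem}\label{identities}
Put $\delta(x)=\varepsilon(x)+|\mu-\lambda|$. Then for $x\geq1$
\begin{equation}\label{errors}
|H-H_0|+|F-\langle u',Pu\rangle|+|F'-D|\leq C\delta W,\qquad x|H'|\leq C\varepsilon W .
\end{equation}
In particular, $|H|+|H'|+|F|+|F'|\leq CW$.
\end{lem}
\begin{pf}
Let $w$ be smooth on $\Pi$; in the Dirichlet case assume also that $w=0$ on $\mathbb R_+\times\partial\Omega$. Testing the equation $\Delta\Psi=\mu\Psi$ against $\varphi(x)w$ with arbitrary $\varphi\in C_c^\infty(\mathbb R_+)$, we obtain
\begin{equation}\label{green}
\langle J,w\rangle'=\int_\Omega\bigl(A\nabla u\cdot\nabla w-\mu\rho uw\bigr)\,dy .
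\end{equation}
Both $w=u'$ and $w=Pu$ are admissible: the field $\partial_x$ is tangent to the boundary, and $u-Pu$ is a finite combination of eigenfunctions of $\Delta_\Omega$ with coefficients smooth in $x$.

Differentiate $H$ and use~\eqref{green} with $w=u'$. Only the derivatives of the coefficients remain:
$$
H'=-\int_\Omega\bigl(A'\nabla u\cdot\nabla u-\mu\rho'u^2\bigr)\,dy .
$$
This proves the second estimate in~\eqref{errors}. With $w=Pu$ the identity~\eqref{green} is a formula for $F'$. If in $H$, in $F$, and in this formula we replace $A$ by $I$ and $\mu\rho$ by $\lambda$, then by~(a) we get $H_0$, $\langle u',Pu\rangle$, and $D$, respectively. The replacement costs at most $C\delta W$, because $P$ increases none of the norms $\|u\|$, $\|u'\|$, $\|\nabla_yu\|$.
\qed\end{pf}

We extend $x$ by zero to $\mathcal M\setminus\Pi$ and introduce the weighted norms
$$
\|\Psi\|_{0,\beta}^2=\int_{\mathcal M}e^{2\beta x}|\Psi|^2\dvol,\qquad
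\|\Psi\|_{1,\beta}^2=\int_{\mathcal M}e^{2\beta x}\bigl(\mathsf g[d\Psi,d\Psi]+|\Psi|^2\bigr)\dvol .
$$
By~\eqref{hyp}, for $R\geq1$ the part of $\|\Psi\|^2_{1,\beta}$ coming from $x>R$ is comparable to $\int_R^\infty e^{2\beta x}W\,dx$.

\begin{prop}\label{monotone}
Let $0<|\beta|<\kappa$ and $0<2\theta\leq1-|\beta|/\kappa$. Set
$$
G=F+\theta\Bigl(\frac{H}{2\beta}+\beta\|u\|^2\Bigr).
$$
There are $R\geq1$, $\eta\in(0,1]$, and $c,C>0$, depending on $\lambda,\beta,\theta$, such that every real eigenfunction with $|\mu-\lambda|\leq\eta$ satisfies
\begin{equation}\label{key}
G'+2\beta G\geq cW,\qquad x\geq R .
\end{equation}
If moreover $\liminf_{x\to+\infty}e^{2\beta x}G(x)\leq0$, then
\begin{equation}\label{weighted}
\|\Psi\|_{1,\beta}\leq C\|\Psi\|_{L^2(\mathcal M_{R+1})} .
\end{equation}
\end{prop}
\begin{pf}
By Lemma~\ref{identities},
$$
G'+2\beta G\geq D+2\beta\langle u',Pu\rangle+\theta\bigl(H_0+2\beta\langle u',u\rangle+2\beta^2\|u\|^2\bigr)-C\delta W .
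$$
The second inequality in~\eqref{algebra} gives $D+2\beta\langle u',Pu\rangle\geq(1-|\beta|/\kappa)D\geq2\theta D$. The first one then gives
$$
G'+2\beta G\geq\theta\bigl(\|u'+\beta u\|^2+\beta^2\|u\|^2+S\bigr)-C\delta W .
$$
The expression in parentheses is at least a positive constant times $W$, since $\beta\neq0$ and
$$
\|u'\|^2\leq2\|u'+\beta u\|^2+2\beta^2\|u\|^2,\qquad\|\nabla_yu\|^2\leq S+|\lambda|\,\|u\|^2 .
$$
Choosing $R$ and $\eta$ so that $\varepsilon(R)+\eta$ is small enough, we obtain~\eqref{key}.

Now multiply~\eqref{key} by $e^{2\beta x}$ and integrate over $(R,T)$. Let $T\to\infty$ along a sequence realizing the lower limit. We get
$$
c\int_R^\infty e^{2\beta x}W\,dx\leq-e^{2\beta R}G(R)\leq CW(R).
$$
By~(b), both $W(R)$ and the part of $\|\Psi\|_{1,\beta}^2$ coming from $\mathcal M_R$ are at most $C\|\Psi\|^2_{L^2(\mathcal M_{R+1})}$. This proves~\eqref{weighted}.
\qed\end{pf}

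\section{Decay of the eigenfunctions away from thresholds}\label{s5}

To prove exponential decay it remains to determine the sign of $G$.

\begin{thm}\label{decay}
Let $\Psi$ be a real eigenfunction whose eigenvalue $\mu$ is not a threshold, and let $0<\beta<\kappa(\mu)$. Then $\|\Psi\|_{1,\beta}<\infty$, and~\eqref{pointwise} holds with $\gamma=-\beta$.
\end{thm}
\begin{pf}
Take $\lambda=\mu$ in Section~\ref{s4}, so that $\delta=\varepsilon$, and put $E(x)=\int_x^\infty W\,dt$. The functions $F$, $H$, and $\|u\|^2$ are integrable together with their derivatives, and therefore vanish at infinity. Consequently
\begin{equation}\label{trace}
|H(x)|\leq\int_x^\infty|H'|\,dt\leq CE(x),\qquad\|u(x)\|^2=-2\int_x^\infty\langle u',u\rangle\,dt\leq E(x).
\end{equation}

Since $\mu$ is not a threshold, $\inf_j|\nu_j-\mu|/(1+\nu_j)>0$. Hence $\|u'\|^2+S\geq2c_0W$ with some $c_0>0$. By~\eqref{algebra} and~\eqref{errors},
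\begin{equation}\label{positive}
H+2F'\geq c_0W\quad\text{for large }x .
\end{equation}
On the other hand, the first inequality in~\eqref{trace}, Fubini's theorem, and the bound $t|H'(t)|\leq C\varepsilon(t)W(t)$ give
\begin{equation}\label{virial}
\int_x^\infty|H|\,dt\leq\int_x^\infty(t-x)|H'(t)|\,dt\leq C\varepsilon(x)E(x).
\end{equation}
Integrating~\eqref{positive} over $(x,\infty)$, we find that for large $x$
$$
-2F(x)\geq\bigl(c_0-C\varepsilon(x)\bigr)E(x)\geq\tfrac12c_0E(x).
$$
Together with~\eqref{trace} this yields
$$
G(x)\leq\Bigl(-\frac{c_0}{4}+\theta\Bigl(\frac{C}{2\beta}+\beta\Bigr)\Bigr)E(x),
$$
where $c_0$ and $C$ do not depend on $\theta$. Fix $\theta$ so small that the coefficient of $E(x)$ is negative and Proposition~\ref{monotone} applies. Then $G\leq0$ for large $x$, and~\eqref{weighted} shows that $\|\Psi\|_{1,\beta}<\infty$. Finally, by~\eqref{trace},
$$
\|u(x)\|^2\leq E(x)\leq e^{-2\beta x}\int_1^\infty e^{2\beta t}W\,dt,\qquad x\geq1 ,
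$$
which is~\eqref{pointwise}.
\qed\end{pf}

\section{Multiplicity and accumulation of eigenvalues}\label{s6}

In this section $\lambda$ may be a threshold. Both parts of the first assertion of Theorem~\ref{main} follow from the next lemma, which is a version of the compactness argument in~\cite{Perry}.

\begin{lem}\label{compact}
Let $\lambda\in\mathbb R$, $0<|\beta|<\kappa(\lambda)$, and $\tau<\beta$. An infinite sequence of real eigenfunctions $\Psi_k$ with eigenvalues $\mu_k\to\lambda$ and with $\|\Psi_k\|_{1,\beta}<\infty$ cannot be orthonormal with respect to $\|\cdot\|_{0,\tau}$.
\end{lem}
\begin{pf}
Suppose that it is orthonormal, and fix any $\theta$ allowed in Proposition~\ref{monotone}. For large $k$ we have $|\mu_k-\lambda|\leq\eta$. The function $e^{2\beta x}G$ associated with $\Psi_k$ is integrable, since $|G|\leq CW$ and $\|\Psi_k\|_{1,\beta}<\infty$. Thus its lower limit is not positive, and~\eqref{weighted} gives
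$$
\|\Psi_k\|_{1,\beta}\leq C\|\Psi_k\|_{L^2(\mathcal M_{R+1})}\leq C_1\|\Psi_k\|_{0,\tau}=C_1
$$
with $C_1$ independent of $k$. By~(c) a subsequence converges in $L^2(\mathcal M_T)$ for every $T$. The contribution of $\mathcal M\setminus\mathcal M_T$ to $\|\Psi_k\|^2_{0,\tau}$ is at most $C_1^2e^{-2(\beta-\tau)T}$. Hence the subsequence converges in the norm $\|\cdot\|_{0,\tau}$, which contradicts orthonormality.
\qed\end{pf}

\begin{pf*}{Proof of Theorem~\ref{main}.}
By Lemma~\ref{cauchy} the condition~\eqref{hyp} holds in either case. The second assertion is Theorem~\ref{decay} applied to the real and imaginary parts of $\Psi$.

Suppose that an eigenvalue $\lambda$ has infinite multiplicity. Take $\beta=-\kappa(\lambda)/2$ and $\tau=-\kappa(\lambda)$. These exponents are negative, so the norms $\|\cdot\|_{1,\beta}$ and $\|\cdot\|_{0,\tau}$ are finite on the eigenspace. The Gram-Schmidt process produces an infinite sequence of real eigenfunctions with the eigenvalue $\lambda$ that is orthonormal with respect to $\|\cdot\|_{0,\tau}$. This contradicts Lemma~\ref{compact}.

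Suppose now that distinct eigenvalues $\mu_k$ converge to $\lambda$, and that either $\lambda$ is not a threshold or $\mu_k>\lambda$ for all $k$. In both cases, for large $k$ the number $\mu_k$ is not a threshold, and the next threshold above $\mu_k$ is the next threshold above $\lambda$. Thus $\kappa(\mu_k)\to\kappa(\lambda)$. Take $\beta=\kappa(\lambda)/2$ and $\tau=0$. Real normalized eigenfunctions $\Psi_k$ corresponding to the $\mu_k$ are orthonormal in $L^2(\mathcal M)$, and $\|\Psi_k\|_{1,\beta}<\infty$ for large $k$ by Theorem~\ref{decay}. This again contradicts Lemma~\ref{compact}, and the proof is complete.
\qed\end{pf*}

\end{document}
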